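# The Day–Reimann theorem beyond r.e. sets, and the complexity of independence spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Reimann proved that if an r.e. set $B$ is random for a measure $\mu$ and is not an atom of $\mu$, then $B$ joins every representation of $\mu$ above $\emptyset'$. They deduced that every PA degree either computes $B$ or joins it above $\emptyset'$. We show that these conclusions hold for continuum many generalized low degrees. Indeed, the Posner–Robinson theorem can be witnessed by sets that satisfy them. We use this to answer the countability question of Day and Reimann negatively for every noncomputable real, and to show that the independence spectrum of a noncomputable real is never Borel. We also characterize the spectra of r.e. sets.

## 1. Introduction

The *independence spectrum* $\mathcal R(A)$ of $A\in2^\omega$ is the set of all $B$ such that, for some Borel probability measure $\mu$ on $2^\omega$, the pair $(A,B)$ is Martin-Löf random for $\mu\times\mu$ and $\mu\{A,B\}=0$. Every member of $\mathcal R(A)$ is Turing incomparable with $A$.

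### Previous results

The following statements are known for every r.e. set $B$.

- **(D1)** If $B$ is $\mu$-random and $\mu\{B\}=0$, then $\emptyset'\le_T R\oplus B$ for every representation $R$ of $\mu$.
- **(D2)** If $P$ has PA degree, then $B\le_T P$ or $\emptyset'\le_T P\oplus B$.
- **(D3)** $\mathcal R(B)$ contains no set computable from $B\oplus\emptyset'$.
- **(D4)** Suppose $\emptyset'\not\le_T G\oplus B$. If $G$ has PA degree, it has PA degree relative to $B$. If $G$ computes a diagonally noncomputable (DNC) function, it computes a function that is DNC relative to $B$. If $G$ is Martin-Löf random, it is Martin-Löf random relative to $B$.

Statements (D1)–(D3) and the PA clause of (D4) are due to Day and Reimann [3]. The DNC clause is due to Bienvenu, Greenberg, Kučera, Miller, Nies and Turetsky [1]. The randomness clause goes back, for $\Delta^0_2$ sets $G$, to Nies, Stephan and Terwijn [12].

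These results are relatives of Arslanov's completeness criterion, which Jockusch, Lerman, Soare and Solovay [8] extended to $n$-REA sets. Related work on being random without being an atom is in [14] and [6].

Statements (D1), (D2) and (D4) are trivial when $B\ge_T\emptyset'$. Outside that cone, the results just cited concern only countably many degrees.

Day and Reimann asked two questions. Which pairs of reals are independent? For a given $A$, are there only countably many reals outside $\mathcal R(A)$ that are Turing incomparable with $A$? I know of no earlier answer to either.

### New results

**Theorem A.** *Let $A$ be noncomputable and let $Y\ge_T A\oplus\emptyset'$. There is a set $L$ such that (D1)–(D4) hold with $B=L$, and*
$$L\oplus A\equiv_T L\oplus\emptyset'\equiv_T L'\equiv_T Y.$$

Such an $L$ does not compute $\emptyset'$. So the Day–Reimann theorem holds nontrivially for continuum many degrees, and their jumps include every degree above $\mathbf 0'$.

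**Theorem B.** *Let $A$ be any noncomputable real.*

1. *There is a perfect set of reals that are Turing incomparable with $A$ and lie outside $\mathcal R(A)$.*
2. *The analytic set $\mathcal R(A)$ is not Borel.*

Part 1 answers the second question in every nontrivial case. Part 2 shows that the first question has no Borel answer, even when one of the reals is fixed. In particular, no arithmetical condition on $A$ and $B$ characterizes independence.

For r.e. sets we replace (D3) by a necessary and sufficient condition.

**Theorem C.** *Let $A$ be r.e., or more generally of $n$-REA degree. Then $B\in\mathcal R(A)$ if and only if there are $Z\not\ge_T A$ and a $Z$-computable measure $\nu$ such that $\nu\{B\}=0$ and $B$ is $\nu$-random relative to $Z'\oplus A$.*

*Consequently, $\mathcal R(A)$ is disjoint from every countable $\Pi^0_2$ class. If $A$ and $C$ are r.e., then $\mathcal R(A)\subseteq\mathcal R(C)$ if and only if $A\le_T C$.*

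For r.e. $A$, the randomness condition is 2-randomness relative to $Z$. Every $\Delta^0_2$ set is a $\Pi^0_2$ singleton, so Theorem C contains the original (D3).

## 2. Preliminaries

We identify finite objects with their codes and write $\subseteq$ for the prefix relation on strings. The pairing function satisfies $\langle n,l\rangle\ge\max(n,l)$. We write $P\gg Z$ if $P$ computes a member of every nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$. This implies $P\ge_T Z$.

We use the representations of measures from [2, 3]. If $R$ represents $\mu$, then the representations of $\mu$ form a $\Pi^0_1(R)$ class. A measure is *$Z$-computable* if $Z$ computes a representation of it. Equivalently, $Z$ uniformly computes the measures of cylinders.

A real is *$(\mu,Z)$-random* if $\mu$ is $Z$-computable and the real passes all Martin-Löf $\mu$-tests relative to $Z$. It is *$\mu$-random* if it is $(\mu,R)$-random for some representation $R$ of $\mu$. Fix a universal oracle test $(\mathcal U_c^{R,Z})_c$. It is uniformly $\Sigma^0_1(R\oplus Z)$, and is universal relative to $R\oplus Z$ for the measure represented by $R$.

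We use the following known facts; see [4] for background.

**(F1)** Every atom of a $Z$-computable measure is $Z$-computable. A $(\mu,Z)$-random real that is $Z$-computable is an atom of $\mu$.

**(F2)** (Van Lambalgen's theorem.) Let $\mu,\nu$ both be $Z$-computable. Then $(A,B)$ is $(\mu\times\nu,Z)$-random if and only if $A$ is $(\mu,Z)$-random and $B$ is $(\nu,Z\oplus A)$-random. Also, each component of a $(\nu,Z)$-random join is random relative to $Z$ for the corresponding marginal of $\nu$.

**(F3)** (Cone avoidance [10].) If $C\not\le_T Z$, then every nonempty $\Pi^0_1(Z)$ class has a member $P$ with $C\not\le_T P\oplus Z$. The usual construction gives $P\le_T Z'\oplus C$.

**(F4)** There is a nonempty $\Pi^0_1(Z)$ class all of whose members satisfy $P\gg Z$. If $P\gg Z$, then there is $Q$ with $P\gg Q\gg Z$ [15].

**(F5)** ([5, 14].) If $B$ is $(\nu,Z)$-random, then every nonempty $\Pi^0_1(Z)$ class $\mathcal Q$ has a nonempty $\Pi^0_1(Z\oplus B)$ subclass such that $B$ is $(\nu,Z\oplus P)$-random for each of its members $P$.

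To see this form of the statement, let $R\le_T Z$ represent $\nu$. By compactness, the sets $\bigcap_{P\in\mathcal Q}\mathcal U_c^{R,Z\oplus P}$ form a test relative to $Z$. So $\{P\in\mathcal Q:B\notin\mathcal U_c^{R,Z\oplus P}\}$ is nonempty for some $c$.

**(F6)** (Levin's neutral measures; Day and Miller [2], relativized.) If $P\gg Z$, there is a $P$-computable measure $\mu$ such that every real is $(\mu,Z\oplus S)$-random for some representation $S$ of $\mu$.

**Lemma 2.1.** *$B\in\mathcal R(A)$ if and only if there are an oracle $Z$ computing neither $A$ nor $B$, and $Z$-computable measures $\mu,\nu$, such that $(A,B)$ is $(\mu\times\nu,Z)$-random.*

We call such a triple $(Z,\mu,\nu)$ a *witness* for $B\in\mathcal R(A)$.

*Proof.* For the forward direction, let $Z$ be a representation relative to which the pair is random, and use (F1) and (F2).

Conversely, let $\kappa=(\mu+\nu)/2$. Since $\mu\times\nu\le4(\kappa\times\kappa)$, the pair is $(\kappa\times\kappa,Z)$-random. It is therefore random relative to a representation of $\kappa$ computed by $Z$. By (F1), neither real is an atom of $\kappa$. ∎

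**Lemma 2.2.** *Let $\nu$ be $Z$-computable, let $B\not\le_T Z$ be $(\nu,Z')$-random, and let $\mathcal C$ be a $\Pi^0_2(Z)$ class containing $B$. Then the non-atoms of $\nu$ in $\mathcal C$ have positive measure. In particular, $\mathcal C$ is uncountable.*

*Proof.* The non-atoms in $\mathcal C$ form a $\Pi^0_2(Z)$ class, which contains $B$ by (F1). Write it as a decreasing intersection of uniformly $\Sigma^0_1(Z)$ classes. If it were null, $Z'$ could select a subsequence forming a Martin-Löf test, and this test would cover $B$. ∎

Every $\Pi^0_1(Z')$ class is $\Pi^0_2(Z)$, so the lemma applies to these classes too.

The next lemma is a known DNC analogue of (F5); compare [7]. To my recollection, this short argument is due to J. Miller.

**Lemma 2.3.** *Let $f$ be DNC relative to $Z$, and let $\mathcal Q$ be a nonempty $\Pi^0_1(Z)$ class. There is $g\le_T f\oplus Z$ such that the $\Pi^0_1(g\oplus Z)$ class*
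$$\{P\in\mathcal Q:g\text{ is DNC relative to }Z\oplus P\}$$
*is nonempty.*

*Proof.* Suppose $g\restriction n$ is defined. Let $\mathcal Q_n$ consist of those $P\in\mathcal Q$ for which no $m<n$ satisfies $\Phi_m^{Z\oplus P}(m){\downarrow}=g(m)$. Assume inductively that $\mathcal Q_n\neq\emptyset$.

There is at most one $v$ such that $\Phi_n^{Z\oplus P}(n){\downarrow}=v$ for all $P\in\mathcal Q_n$. By compactness, a $Z$-computable search finds $v$ if it exists. Let $g(n)$ be the value of $f$ at an index for this search. Then $g(n)$ is not such a $v$, so $\mathcal Q_{n+1}\ne\emptyset$. By compactness, $\bigcap_n\mathcal Q_n\ne\emptyset$. ∎

## 3. Day–Reimann sets

Call $B$ *DR over $Z$* if every $P\gg Z$ satisfies $B\le_T P$ or $Z'\le_T P\oplus B$. For fixed $Z$, this depends only on the degree of $B\oplus Z$. A *DR set* is a set that is DR over $\emptyset$, that is, one satisfying (D2).

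**Lemma 3.1.** *Let $B$ be DR over $Z_0$.*

1. *If $Z_0\oplus B\le_T E$ and $Z_0'\not\le_T E$, then every nonempty $\Pi^0_1(E)$ class of sets $P\gg Z_0$ has a member computing $B$.*
2. *If $Z_0\le_T Z$, $B\not\le_T Z$ and $B$ is $(\nu,Z)$-random, then $Z_0'\le_T B\oplus Z$.*

*Proof.* (1) By (F3), choose a member $P$ with $Z_0'\not\le_T P\oplus E$. It computes $B$.

(2) Suppose not. By (F4), (F5) and part 1 with $E=B\oplus Z$, there is $P\ge_T B$ such that $B$ is $(\nu,Z\oplus P)$-random. By (F1), $B$ is an atom of $\nu$, and hence $B\le_T Z$. This is a contradiction. ∎

**Lemma 3.2.** *Let $L$ be a DR set and $A\le_T L\oplus\emptyset'$. Let $B$ be $L$ or a join $L\oplus D$. Every witness $(Z,\mu,\nu)$ for $B\in\mathcal R(A)$ satisfies $L\le_T Z$. In particular, $L\notin\mathcal R(A)$.*

*Proof.* By (F2), $L$ is random relative to $Z$ for a $Z$-computable measure. If $L\not\le_T Z$, Lemma 3.1 gives $\emptyset'\le_T L\oplus Z$, so $A\le_T B\oplus Z$. But $A$ is $(\mu,B\oplus Z)$-random. By (F1), $A$ is an atom of $\mu$ and so $A\le_T Z$, a contradiction. ∎

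**Proposition 3.3.** *For any set $B$, the following are equivalent.*

- (a) *$B$ is a DR set.*
- (b) *For every $Z$, if $B\oplus Z$ computes a function that is DNC relative to $Z$, then $\emptyset'\le_T B\oplus Z$.*
- (c) *$B$ satisfies (D1).*

*These conditions imply (D3) and (D4).*

*Proof.* (a)⇒(b). Suppose $Z$ is a counterexample. By (F4), Lemma 2.3 and Lemma 3.1(1), there are $g\le_T B\oplus Z$ and $P\ge_T B$ such that $g$ is DNC relative to $Z\oplus P$. This is impossible, since $g\le_T Z\oplus P$.

(b)⇒(c). Suppose $B$ is $\mu$-random, $\mu\{B\}=0$, and $R$ represents $\mu$, but $\emptyset'\not\le_T R\oplus B$. For some $c$, the representations $S$ of $\mu$ with $B\notin\mathcal U_c^{S,\emptyset}$ form a nonempty $\Pi^0_1(R\oplus B)$ class. By (F3), choose such an $S$ with $\emptyset'\not\le_T S\oplus B$.

Using $S\oplus B$, find a prefix $g(n)$ of $B$ with $\mu[g(n)]<2^{-n}$. Put $\mathcal V_n=[\sigma]$ if $\Phi_n^S(n){\downarrow}=\sigma$ and $\mu[\sigma]<2^{-n}$, and put $\mathcal V_n=\emptyset$ otherwise. The sets $\bigcup_{n>k}\mathcal V_n$ form a test relative to $S$, and $B$ passes it. So a finite modification of $g$ is DNC relative to $S$, contradicting (b).

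(c)⇒(a). This is the argument of [3]. Let $P\gg\emptyset$, and take $\mu$ from (F6). If $B\not\le_T P$, then $B$ is $\mu$-random and is not an atom. So (D1) gives $\emptyset'\le_T P\oplus B$.

Statement (D3) follows from Lemma 3.2 and the symmetry of independence.

For (D4), assume $\emptyset'\not\le_T G\oplus B$. If $G\gg\emptyset$, choose $Q$ with $G\gg Q\gg\emptyset$. Then $Q\ge_T B$, so $G\gg B$. If $G$ computes a DNC function, Lemmas 2.3 and 3.1(1) show that $G$ computes a function DNC relative to some $P\ge_T B$, and hence one DNC relative to $B$. If $G$ is random, (F5) and Lemma 3.1(1) show that $G$ is random relative to some $P\ge_T B$. ∎

Part 1 of the next lemma is the relativized Day–Reimann theorem. Direct proofs of this kind were found by Kučera and by Miller; see [1, 3].

**Lemma 3.4.**

1. *If $C$ is r.e. in $Z$, then $C$ is DR over $Z$.*
2. *Let $B=X\oplus C$, where $C$ is r.e. in $X\oplus Z$. Suppose that every $P\gg Z$ with $Z'\not\le_T P\oplus B$ computes $X$. Then $B$ is DR over $Z$.*

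*Proof.* (1) Put $\psi(n,x)=C_s(x)$ if $n$ enters $Z'$ at stage $s$. Any $P\gg Z$ computes a total $\{0,1\}$-valued extension $g$ of $\psi$. If $g(n,\cdot)=C$ for some $n$, then $C\le_T P$.

Otherwise, given $n$, use $P\oplus C$ to find $x$ and $t$ with $g(n,x)\ne C(x)=C_t(x)$. Then $n$ cannot enter $Z'$ at a stage $s\ge t$. Hence $Z'\le_T P\oplus C$.

(2) Let $P\gg Z$ satisfy $Z'\not\le_T P\oplus B$, and choose $Q$ with $P\gg Q\gg Z$. The hypothesis applies to $Q$, so $X\le_T Q$ and $C$ is r.e. in $Q$. Since $Q'\ge_T Z'$, we have $Q'\not\le_T P\oplus C$. Part 1 gives $C\le_T P$, and so $B\le_T P$. ∎

By induction on $n$, every set of $n$-REA degree is DR over every oracle. This also follows by relativizing [8] and Proposition 3.3. The advantage of part 2 is that it places no definability requirement on $X$.

## 4. Proof of Theorem A

### Attaching a DR set to an arbitrary real

A *labelling* is a partial computable function $y$ from $\omega$ to $2^{<\omega}$. Write $K=\operatorname{dom}y$, and write $\bar y(n)=y(n)0^\omega$ for $n\in K$. For $X\in2^\omega$, define
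$$C_X=\{\langle n,l\rangle:n\in K\text{ and }\bar y(n)\restriction l\ne X\restriction l\},\qquad L_X=X\oplus C_X.$$

**Lemma 4.1.** *If $\emptyset'\le_T K$, then $L_X$ is a DR set for every $X$.*

*Proof.* Any $P\gg\emptyset$ computes a total $\{0,1\}$-valued function $g$ with $g(n,\cdot)=\bar y(n)$ for all $n\in K$. Suppose $X\not\le_T P$. Given $n$, we can use $P\oplus X$ to find $l$ with $g(n,\cdot)\restriction l\ne X\restriction l$. For this $l$,
$$n\in K\iff\langle n,l\rangle\in C_X.$$
Thus $\emptyset'\le_T P\oplus L_X$. Since $C_X$ is r.e. in $X$, Lemma 3.4(2) applies. ∎

We now choose the labelling so that the jump of $L_X$ can be controlled. For a string $\sigma$, let $L_\sigma=L_X\restriction2|\sigma|$, where $X$ is any real extending $\sigma$. This does not depend on the choice of $X$. The definition of $C_X$ gives the following property.

> $(\ast)$ Assigning a new label $y(n)$ does not change $L_\sigma$ if $n\ge|\sigma|$, or if the label is $\sigma$ itself.

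Computations with a finite oracle $\alpha$ are limited to $|\alpha|$ steps. Define
$$J=\{(e,\tau):\exists\sigma\supseteq\tau\ \ \Phi_e^{L_\sigma}(e){\downarrow}\},\qquad J_{e,\tau}=\{m:(e,\tau0^m1)\in J\}.$$

**Lemma 4.2.** *If $A$ is not r.e., there is a labelling such that*

1. *$\emptyset'\le_T K$;*
2. *$J\le_T\emptyset'$;*
3. *$J_{e,\tau}\ne A$ for all $e$ and $\tau$.*

*Proof.* We use a finite injury construction, in the spirit of the Sacks splitting theorem. Assume first that $A\le_T\emptyset'$, and fix a computable approximation $(A_s)$.

Let $L_\sigma[s]$ be computed from the labels assigned before stage $s$. Call $\sigma$ *$e$-good at stage $s$* if $|\sigma|\le s$ and $\Phi_e^{L_\sigma[s]}(e){\downarrow}$.

Effectively list all of the following strategies in order of priority.

- $\mathrm{Code}(k)$ wants to act at stage $s$ if $k\in\emptyset'_s$ and it has never acted. It acts with the empty string.
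- $\mathrm{Jump}(e,\tau)$ wants to act if it has not acted since it was last initialized, and some $\sigma\supseteq\tau$ is $e$-good. It acts with the least such $\sigma$.
- $\mathrm{Diag}(e,\tau)$ keeps a finite set $F$, which is emptied on initialization. It looks for the least $m\le s$ with $A_s(m)\ne F(m)$. It wants to act if this $m$ exists, $m\notin F$, and some $\sigma\supseteq\tau0^m1$ is $e$-good. It acts with the least such $\sigma$ and adds $m$ to $F$.

All strategies are initialized at the start. The $i$th strategy has a marker $\gamma_i$, initially $\langle i,0\rangle$.

At stage $s$, the least $i\le s$ that wants to act, if there is one, does so. If it acts with $\sigma$, we set $y(\gamma_i)=\sigma$, move $\gamma_j$ to $\langle j,s+1\rangle$ for every $j\ge i$, and initialize every strategy $j>i$. No number is labelled twice.

Suppose strategy $i$ acts with $\sigma$ at stage $s$, and no strategy $j<i$ acts later. Then every number labelled after stage $s$ exceeds $s\ge|\sigma|$. By $(\ast)$,
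$$L_\sigma=L_\sigma[s].\tag{4.1}$$

We show by induction that each strategy acts only finitely often. Suppose this holds for the strategies before $i$. Then strategy $i$ is initialized a last time, and from some stage on it acts whenever it wants to. The claim is immediate for Code and Jump strategies.

Suppose strategy $i$ is $\mathrm{Diag}(e,\tau)$. Let $F_\infty$ be the set of numbers it puts into $F$ after its last initialization. This set is r.e., and $F_\infty\subseteq J_{e,\tau}$ by (4.1). As $A$ is not r.e., there is a least $m$ with $A(m)\ne F_\infty(m)$. Eventually both $A_s$ and $F$ have settled on $[0,m]$. Any later action would add $m$ to $F$, so the strategy stops acting.

If $m\in F_\infty$, then $m\in J_{e,\tau}\setminus A$. Otherwise $m\in A$. In that case $m\notin J_{e,\tau}$, since a string witnessing $m\in J_{e,\tau}$ would be $e$-good at all large stages and would make the strategy act. This completes the induction and proves (3).

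For (2), note that $(e,\tau)\in J$ if and only if $\mathrm{Jump}(e,\tau)$ acts after its last initialization. One direction is (4.1). The other holds because a true witness is $e$-good at all large stages. The truth value of "the strategy has acted since it was last initialized" converges, so $J\le_T\emptyset'$.

For (1), let $\mathrm{Code}(k)$ be the $i$th strategy. It acts at some stage if and only if $k\in\emptyset'$. Using $K$, find a stage at whose beginning none of $\gamma_0,\dots,\gamma_i$ belongs to $K$. Such a stage exists because the first $i+1$ strategies eventually stop acting. None of them acts from that stage on, since the first to do so would label one of these markers. So $K$ decides whether $k\in\emptyset'$.

Finally, if $A\not\le_T\emptyset'$, omit the Diag strategies. Then (1) and (2) hold as before, and (2) implies (3). ∎

### The join theorem

Let $A$ be noncomputable and $Y\ge_T A\oplus\emptyset'$. Replacing $A$ by its complement if necessary, assume that $A$ is not r.e. Fix a labelling from Lemma 4.2. We adapt the Jockusch–Shore coding for the Posner–Robinson theorem [9, 13].

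Let $\tau_0$ be the empty string. Given $\tau_e$, let $m_e$ be least with $A(m_e)\ne J_{e,\tau_e}(m_e)$, and put $\pi_e=\tau_e0^{m_e}1$. Then
$$(e,\pi_e)\in J\iff m_e\notin A.\tag{4.2}$$
If $(e,\pi_e)\in J$, let $\sigma_e$ be the length-lexicographically least $\sigma\supseteq\pi_e$ with $\Phi_e^{L_\sigma}(e){\downarrow}$. Otherwise let $\sigma_e=\pi_e$. Let $\tau_{e+1}$ be $\sigma_e$ followed by the bit $Y(e)$.

Put $X=\bigcup_e\tau_e$ and $L=L_X$. By Lemma 4.1 and Proposition 3.3, $L$ satisfies (D1)–(D4).

The construction is computable in $Y$, and $e\in L'$ if and only if $(e,\pi_e)\in J$. Hence $L'\le_T Y$. It follows that $L\oplus A\le_T Y$ and $L\oplus\emptyset'\le_T Y$.

Conversely, each of $L\oplus A$ and $L\oplus\emptyset'$ recovers the construction. Given $\tau_e$, read $m_e$ from $X$. Decide whether $(e,\pi_e)\in J$, using (4.2) in the first case and $J\le_T\emptyset'$ in the second. If not, then $\sigma_e=\pi_e$. If so, then $\sigma_e$ is the shortest prefix $\sigma$ of $X$ that extends $\pi_e$ and satisfies $\Phi_e^{L_\sigma}(e){\downarrow}$, and $L$ can find it. The next bit of $X$ is $Y(e)$.

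So both joins compute $Y$. This proves Theorem A. ∎

### Proof of Theorem B(1)

Keep $A$ and the labelling fixed. The map $Y\mapsto L$ just constructed is continuous and injective. The image of $\{A'\oplus G:G\in2^\omega\}$ is therefore a perfect set.

Let $L$ belong to this set. Since $L\oplus A\ge_T A'$, we have $L\not\le_T A$. Since $L\oplus A\equiv_T L'$, we have $A\not\le_T L$. Since $L$ is a DR set and $A\le_T L\oplus\emptyset'$, Lemma 3.2 gives $L\notin\mathcal R(A)$. ∎

## 5. Proof of Theorem C

The sufficiency half holds for every $A$.

**Lemma 5.1.** *Let $A\not\le_T Z$ and let $\nu$ be $Z$-computable. If $B$ is $(\nu,Z'\oplus A)$-random and $\nu\{B\}=0$, then $B\in\mathcal R(A)$.*

*Proof.* Put $E=Z'\oplus A$. By (F3) and (F4), choose $P\gg Z$ with $P\le_T E$ and $A\not\le_T P$. Take a $P$-computable measure $\mu$ as in (F6). By (F1), $\mu\{A\}=0$.

For some $c$, the representations $S$ of $\mu$ with $A\notin\mathcal U_c^{S,Z}$ form a nonempty $\Pi^0_1(E)$ class. By (F5), this class has a member $S$ such that $B$ is $(\nu,E\oplus S)$-random. By (F2), $(A,B)$ is $(\mu\times\nu,Z\oplus S)$-random. By (F1), $Z\oplus S$ computes neither real. Apply Lemma 2.1. ∎

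For necessity, let $A$ have $n$-REA degree and let $(Z,\mu,\nu)$ witness $B\in\mathcal R(A)$. Since $A$ is DR over $Z$, Lemma 3.1(2) gives $Z'\le_T A\oplus Z$. By (F2), $B$ is $(\nu,Z'\oplus A)$-random, and by (F1) it is not an atom. This proves the characterization. The assertion about countable $\Pi^0_2$ classes follows from Lemma 2.2.

Now let $A$ and $C$ be r.e., so that $Z'\oplus A\equiv_T Z'\equiv_T Z'\oplus C$ for all $Z$. If $A\le_T C$, the characterization gives $\mathcal R(A)\subseteq\mathcal R(C)$.

If $A\not\le_T C$, apply Lemma 5.1 with $Z=C$ and with $\nu$ the image of Lebesgue measure under $G\mapsto C\oplus G$. For almost every $G$ we get $C\oplus G\in\mathcal R(A)$. But $C\oplus G$ computes $C$, so it is not in $\mathcal R(C)$. ∎

## 6. Proof of Theorem B(2)

The set $\mathcal R(A)$ is analytic, since its definition is an existential quantifier over representations followed by a condition arithmetical in $A$.

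Fix a noncomputable $A$. By Theorem A, fix a DR set $L$ with
$$L\oplus A\equiv_T L\oplus\emptyset'\equiv_T L'.$$
In particular, $A\le_T L'$ and $A\not\le_T L$.

We shall define reals $B(X,W)$, where $X$ approximates a tree and $W$ is a path through it. If the tree has countably many paths, $B(X,W)$ will lie outside $\mathcal R(A)$. We then use a version of Steel's tagged trees [16] to show that a Borel definition of $\mathcal R(A)$ would give a Borel definition of the class of well-orders.

A *finite tree* is a nonempty finite prefix-closed subset of $2^{<\omega}$ whose leaves all have the same length, called its *height*. Infinite trees have no leaves. We identify trees with their characteristic functions. A tree *end-extends* a finite tree $U$ if its nodes of length at most $\operatorname{ht}U$ are exactly those of $U$.

For a finite tree $U$ and a string $\xi$, call a string or real $\xi^*\supseteq\xi$ a *$U$-extension* of $\xi$ if
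$$\xi^*(\langle u,t\rangle)=U(u)\quad\text{whenever } |u|\le\operatorname{ht}U\text{ and }|\xi|\le\langle u,t\rangle<|\xi^*|.$$

### 6.1. A family in which any two members compute $A$

Given $H:2^{<\omega}\to\{0,1\}$ and a real $X$, let $H_X$ be $H$ with its values on the prefixes of $X$ replaced by $0$. Put $\Lambda(X)=X\oplus H_X$. The following construction is a form of secret sharing by parity.

**Lemma 6.1.** *There is $H\le_T L'$ with the following properties.*

1. *If $X_0\ne X_1$, then $A\le_T\Lambda(X_0)\oplus\Lambda(X_1)$.*
2. *For every index $e$, string $\xi$ and finite trees $U,V$, there are a finite $U$-extension $\xi^*$ of $\xi$ and a finite end-extension $V^*$ of $V$ such that*
$$\Phi_e^{L\oplus\Lambda(X)\oplus T}\ne A$$
*whenever the real $X$ is a $U$-extension of $\xi^*$ and $T$ is an infinite tree end-extending $V^*$.*

*Proof.* We arrange that
$$\sum_{|u|=n}H(u)\equiv A(n)\pmod2\quad\text{for every }n.\tag{6.1}$$
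This gives (1), because $\Lambda(X_0)\oplus\Lambda(X_1)$ determines $H$ except on the finitely many common prefixes of $X_0$ and $X_1$.

We treat the tuples $(e,\xi,U,V)$ one at a time. Suppose $H$ has been defined on the strings of length less than $k$. A *trial* is a triple $(\xi^*,V^*,\eta)$ such that:

- $\xi^*$ is a finite $U$-extension of $\xi$ with $|\xi^*|>k$;
- $V^*$ is a finite end-extension of $V$;
- $\eta:2^{<|\xi^*|}\to\{0,1\}$ extends the current part of $H$.

A trial specifies finite parts of $X$, $T$ and $H_X$. The last is obtained from $\eta$ by replacing the values on prefixes of $\xi^*$ by $0$. Say that the trial *gives $j$ at $m$* if $\Phi_e(m)$ halts with output $j$ using only $L$ and these finite parts. This relation is r.e. in $L$.

Ask $L'$ whether two trials give different values at the same argument.

If so, use $A\le_T L'$ to find a trial $(\xi^*,V^*,\eta)$ giving a value other than $A(m)$ at some $m$. Extend $H$ by $\eta$, but for $k\le n<|\xi^*|$ choose $H(\xi^*\restriction n)$ so that (6.1) holds. These adjustments do not affect $H_X$ for $X\supseteq\xi^*$. So $\xi^*$ and $V^*$ satisfy (2).

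If not, extend $H$ by one level subject to (6.1), and take $\xi^*=\xi$ and $V^*=V$. Suppose some $X,T$ as in (2) satisfied $\Phi_e^{L\oplus\Lambda(X)\oplus T}=A$. Sufficiently long finite parts of $X,T,H$ are trials. So for every $m$, some trial gives $A(m)$ at $m$, and no trial gives another value there. This would make $A\le_T L$. ∎

Fix such an $H$, and define
$$B(X,W)=L\oplus\Lambda(X)\oplus W.$$

**Lemma 6.2.** *If $U\le_T X'$ is a tree with countably many paths and $W\in[U]$, then $B(X,W)\notin\mathcal R(A)$.*

*Proof.* Suppose $(Z,\mu,\nu)$ is a witness. We show that $Z$ computes all three components of $B(X,W)$, which is a contradiction.

By Lemma 3.2, $L\le_T Z$. Hence $A\oplus Z\equiv_T\emptyset'\oplus Z$, so $A$ is DR over $Z$ by Lemma 3.4(1). Lemma 3.1(2) gives $Z'\le_T A\oplus Z$. Thus $B(X,W)$ is $(\nu,Z')$-random. Its components $\Lambda(X)$ and $W$ are random relative to $Z'$ for the corresponding $Z$-computable marginals $\nu_1$ and $\nu_2$.

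The range of $\Lambda$ is a $\Pi^0_1(H)$ class, and hence a $\Pi^0_1(Z')$ class. Suppose $\Lambda(X)\not\le_T Z$. By Lemma 2.2, the non-atoms of $\nu_1$ in this class have positive measure. By Fubini's theorem, the pairs of distinct members of the class have positive measure for $\kappa=\nu_1\times\nu_1$. Each such pair computes $A$.

We apply Sacks's majority argument. A single functional $\Phi$ computes $A$ on a set of positive $\kappa$-measure. By the density theorem, there are a cylinder $\mathcal D$ and a rational $q>\kappa(\mathcal D)/2$ such that $\Phi$ computes $A$ on a subset of $\mathcal D$ of measure greater than $q$. Then $A(n)$ is the unique $j$ for which $\Phi$ outputs $j$ at $n$ on a subset of $\mathcal D$ of measure greater than $q$. This condition is r.e. in $Z$, so $A\le_T Z$, a contradiction. Therefore $\Lambda(X)\le_T Z$.

Now $X\le_T Z$, so $[U]$ is a countable $\Pi^0_1(Z')$ class. Lemma 2.2, applied to $\nu_2$, gives $W\le_T Z$. ∎

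**Lemma 6.3.** *If $T$ is a perfect tree and $A\not\le_T L\oplus\Lambda(X)\oplus T$, then $B(X,W)\in\mathcal R(A)$ for some $W\in[T]$.*

*Proof.* Put $Z=L\oplus\Lambda(X)\oplus T$. Take the measure on $[T]$ that divides mass equally at each branching node, and let $\nu$ be its image under $W\mapsto B(X,W)$. Then $\nu$ is $Z$-computable and has no atoms. By Lemma 5.1, $\nu$-almost every real is in $\mathcal R(A)$. ∎

### 6.2. Tagged trees

Let $\prec$ be a strict linear order on $\omega$, and add a greatest element $\top$. A *tagging* of a finite tree $U$ is a map $h:U\to\omega\cup\{\top\}$ such that:

- the root has tag $\top$;
- every non-leaf $u$ has exactly one child with tag $h(u)$;
- the other child of $u$, if there is one, has tag $\prec h(u)$.

Tags do not increase along branches, and the nodes with tag $\top$ form a single branch.

A *condition* is a triple $(\xi,U,h)$, where $\xi$ is a string and $h$ is a tagging of the finite tree $U$. A condition $(\xi^*,U^*,h^*)$ *extends* it if $U^*$ end-extends $U$, $h^*\supseteq h$, and $\xi^*$ is a $U$-extension of $\xi$. This relation is transitive. The extension is *proper* if both the length of the string and the height of the tree increase. Every condition has a proper extension.

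A *run* is a finite or infinite sequence of conditions, each properly extending the previous one. Code finite triples by numbers in a way that does not depend on $\prec$. The infinite runs then form a nonempty closed set $\mathcal P_\prec\subseteq\omega^\omega$, and every finite run extends to a member of it.

An infinite run $r$ determines a real $X$, the union of its strings, and a tagged infinite tree $U$, the union of its trees. It also determines the path $W$ of nodes with tag $\top$. Write $B_r=B(X,W)$. The definition of extension gives
$$U(u)=\lim_tX(\langle u,t\rangle),$$
so $U\le_T X'$.

**Lemma 6.4.** *If $\prec$ is a well-order, then $B_r\notin\mathcal R(A)$ for every $r\in\mathcal P_\prec$.*

*Proof.* Along any path through $U$, the tags are constant from some node on. That node determines the path. So $[U]$ is countable, and Lemma 6.2 applies. ∎

**Lemma 6.5.** *If $\prec$ is not a well-order, then every comeager subset of $\mathcal P_\prec$ contains a run $r$ with $B_r\in\mathcal R(A)$.*

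*Proof.* Let $I$ be the set of tags from which an infinite descending sequence starts. It contains $\top$, is closed upward, and has no least element. Call two taggings of a tree *similar* if, at every node, their values are equal or both belong to $I$. Similarity is an equivalence relation.

**Retagging claim.** *Let $h,g$ be similar taggings of a tree $U$ of height $n$. Let $h^*\supseteq h$ be a tagging of a finite end-extension $U^*$. Suppose $w$ is a leaf of $U^*$ with $h^*(w)\in I$ and $g(w\restriction n)=\top$. Then $g$ extends to a tagging $g^*$ of $U^*$ that is similar to $h^*$ and has $g^*(w)=\top$.*

To prove the claim, work level by level from level $n$. Let $u$ be a non-leaf for which $g^*(u)$ has been defined.

If $h^*(u)\notin I$, then $g^*(u)=h^*(u)$, and we copy the $h^*$-tags of its children.

If $h^*(u)\in I$, choose a child with $h^*$-tag in $I$. When $u\subseteq w$, choose the child that is a prefix of $w$; its tag is in $I$ because $I$ is closed upward. Give the chosen child the tag $g^*(u)$. If there is another child, copy its $h^*$-tag when that tag is outside $I$, and otherwise give it any tag in $I$ below $g^*(u)$. Every tag outside $I$ is below every tag in $I$, so the result is a tagging. This proves the claim.

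Let $\mathcal O_0,\mathcal O_1,\dots$ be dense open subsets of $\mathcal P_\prec$. We construct a real $X$ and a perfect tree $T$ such that:

- (i) $A\not\le_T L\oplus\Lambda(X)\oplus T$;
- (ii) for every $W\in[T]$, some run in $\bigcap_e\mathcal O_e$ determines $X$ and $W$.

By Lemma 6.3, this suffices.

A *state* consists of a string $\xi$, finite trees $V\subseteq U$ of the same height, and, for each leaf $v$ of $V$, a tagging $h_v$ of $U$ and a finite run $r_v$. We require that the $h_v$ be pairwise similar, that $h_v(v)=\top$, and that $(\xi,U,h_v)$ extend every term of $r_v$. By similarity, every node of $V$ has its tag in $I$ under every $h_v$. We start with the empty string, one-node trees and the empty run.

**Updating a state.** Let the current height be $n$. Suppose $(\xi^*,U^*,h^*)$ extends $(\xi,U,h_v)$ for some leaf $v$ of $V$. Suppose also that $V^*\subseteq U^*$ is an end-extension of $V$, of the same height as $U^*$, whose leaves have $h^*$-tags in $I$.

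For each leaf $w$ of $V^*$, use the claim to extend $h_{w\restriction n}$ to a tagging $h_w$ similar to $h^*$ with $h_w(w)=\top$. If $h^*(w)=\top$, then $w\restriction n=v$, and we take $h_w=h^*$. Put $r_w=r_{w\restriction n}$. This gives a new state with string $\xi^*$ and trees $V^*\subseteq U^*$.

Stage $e$ has two steps.

*Step 1.* Apply Lemma 6.1(2) to $e,\xi,U,V$ to obtain $\xi^*$ and $V^*$. Enlarge $V^*$ by adding both children of every leaf. This preserves the conclusion of Lemma 6.1(2).

Form $U^*$ from $U\cup V^*$ by continuing each leaf of $U$ outside $V$ with zeros, up to the height of $V^*$. Extend any one $h_v$ to a tagging $h^*$ of $U^*$ as follows. At each new level, the leftmost child of a node inherits its tag. A second child occurs only within $V^*$, where the parent's tag is in $I$, and it receives a smaller tag in $I$. Update the state.

*Step 2.* Take a leaf $v$ of the current tree $V$. Append to $r_v$ a proper extension of $(\xi,U,h_v)$. By density, extend the result to a finite run $r^*$ all of whose infinite extensions lie in $\mathcal O_e$. Let $(\xi^*,U^*,h^*)$ be its last term.

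Form $V^*$ by continuing every leaf of $V$ along the children that inherit its $h^*$-tag. Update the state. The new leaf $w$ above $v$ has $h_w=h^*$, so we may replace $r_w$ by $r^*$, and we do so.

This operation puts exactly one new leaf above each old leaf. Repeat it until the continuation of every leaf present at the start of Step 2 has been treated. This ends stage $e$.

Let $X$ be the union of the strings $\xi$, and let $T$ be the union of the trees $V$. Step 2 makes $X$ infinite, and Step 1 makes $T$ perfect.

Consider the objects $U,\xi^*,V^*$ of Step 1 at stage $e$. Every later extension of the string is a $U$-extension, because the later versions of $U$ end-extend this one. So $X$ is a $U$-extension of $\xi^*$, and $T$ end-extends $V^*$. Hence $\Phi_e^{L\oplus\Lambda(X)\oplus T}\ne A$. This proves (i).

Let $W\in[T]$. The runs $r_v$, for the successive leaves $v\subseteq W$, increase to an infinite run. By Step 2, this run lies in every $\mathcal O_e$. Each of its terms is extended by a condition $(\xi,U,h_v)$ with $\xi\subseteq X$, $v\subseteq W$ and $h_v(v)=\top$. So it determines $X$ and $W$. This proves (ii). ∎

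### 6.3. Conclusion

We need the standard fact that category quantifiers preserve Borel sets. For a Borel set $\mathcal E\subseteq\omega^\omega$ and $p\in\omega^{<\omega}$, let $N(\mathcal E,p)$ be the set of linear orders $\prec$ on $\omega$ for which $\mathcal E\cap[p]\cap\mathcal P_\prec$ is nonmeager in $\mathcal P_\prec$. We check by induction on $\mathcal E$ that every $N(\mathcal E,p)$ is Borel.

The statement "$p$ is a finite run for $\prec$" is clopen in $\prec$. This handles basic open sets $\mathcal E$. The operation $N(\cdot,p)$ commutes with countable unions. Finally, by the Baire property, $\prec$ belongs to $N(\omega^\omega\setminus\mathcal E,p)$ if and only if some finite $\prec$-run $q\supseteq p$ satisfies ${\prec}\notin N(\mathcal E,q)$.

Now suppose that $\mathcal R(A)$ is Borel. Let $\mathcal E$ be the set of sequences of coded triples $(\xi_k,U_k,h_k)$ such that
$$X=\bigcup_k\xi_k\qquad\text{and}\qquad W=\bigcup\{u:\exists k\ h_k(u)=\top\}$$
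are reals and $B(X,W)\in\mathcal R(A)$. This set is Borel and does not depend on $\prec$.

By Lemma 6.4, $\mathcal E\cap\mathcal P_\prec$ is empty when $\prec$ is a well-order. By Lemma 6.5, it is nonmeager in $\mathcal P_\prec$ otherwise. So the Borel set $N(\mathcal E,\langle\rangle)$ consists exactly of the linear orders that are not well-orders. This is impossible, because the set of well-orders on $\omega$ is not Borel [11]. Theorem B is proved. ∎
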